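\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ocal}{\mathcal O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\PBbb}{\mathbb P}
\newcommand{\afrak}{\mathfrak a}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\Afrak}{\mathfrak A}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A theorem of Atiyah for Lie algebroids and foliations]{An analog of a theorem of Atiyah for arbitrary Lie algebroids and foliations}
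\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J60, 53B15; Secondary: 32M25, 53D17}

\begin{abstract}
For any Lie algebroid on a smooth complex projective variety whose anchor has generic rank at least three, we prove that connections over a general hypersurface of large degree correspond bijectively to connections for an explicit subalgebroid. For foliations, this subalgebroid is the foliation itself. The statement is false in lower rank, and for foliations of rank two we find the criterion that replaces it. This extends a theorem of Atiyah and answers a question of Biswas--Singh.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic connections, logarithmic connections, partial connections along a foliation, and Poisson connections are all instances of one notion: a lift of the anchor of a Lie algebroid to the Atiyah algebra of a bundle. The obstruction to such a lift is an extension class, and on a projective variety one would like to test its vanishing in lower dimension. A hypersurface, however, inherits only the part of the algebroid that is tangent to it. One must therefore understand how much information is lost with the normal direction.

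For the tangent bundle the answer goes back to Atiyah \cite[Proposition 21]{At}. On a smooth projective variety of dimension at least three, a bundle has a holomorphic connection as soon as its restriction to a smooth hypersurface of large degree has one. The corresponding statement for surfaces is false; see \cite{At} and Biswas--Gurjar \cite{BG}.

The existence of Lie algebroid connections on curves was studied by Alfaya--Biswas--Kumar--Singh \cite{ABKS}. In higher dimensions, Biswas--Singh \cite[Theorems 3.1 and 3.2]{BS} extended Atiyah's theorem under additional hypotheses on the anchor, in a form that includes logarithmic connections. They posed the problem of finding such criteria for arbitrary Lie algebroids and for foliations. Two difficulties arise in this generality. The anchor can degenerate in an arbitrary way, and even a regular foliation can be tangent to the hypersurface along a locus whose degree grows with that of the hypersurface.

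Our purpose is to answer this question. Let $X$ be a smooth connected complex projective variety of dimension $d\geq 2$, with a very ample line bundle $H$. Let $(V,\phi)$ be a Lie algebroid on $X$. We only require $V$ to be reflexive, so that singular foliations are included. Denote by $\rho$ the generic rank of the anchor $\phi:V\to T_X$. At the generic point of a prime divisor $D$ with local equation $z$, the anchor has elementary divisors $z^{a_1(D)},\dots,z^{a_\rho(D)}$, where $a_1(D)\leq\cdots\leq a_\rho(D)$. If $\rho\geq 2$, set
\begin{equation}\label{eqn:flat}
\Delta:=\sum_D a_2(D)\,D,\qquad V^\flat:=\phi^{-1}\bigl(T_X(-\Delta)\bigr)\subset V .
\end{equation}
Then $V^\flat$ is a Lie subalgebroid. It equals $V$ if $\phi$ has rank at least two outside a subset of codimension two.

For a smooth hypersurface $Y\subset X$, let $V_Y\subset V|_Y$ be the inverse image of $T_Y$ under the anchor. For a holomorphic principal bundle $P$ on $X$, let $\Conn_V(P)$ be the set, possibly empty, of $V$-connections on $P$. Our main result is as follows.

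\begin{theorem}\label{thm:main}
Let $(V,\phi)$ be any Lie algebroid on $X$ with $\rho\geq 3$, and let $P$ be a holomorphic principal bundle on $X$. For all sufficiently large $n$ and general $Y\in|H^n|$, restriction defines a bijection
$$
\Conn_{V^\flat}(P)\ \xrightarrow{\ \sim\ }\ \Conn_{V_Y}(P|_Y).
$$
A $V^\flat$-connection is flat if and only if its restriction is flat.
\end{theorem}

In particular, Atiyah's criterion holds for every foliation of rank at least three, with no condition on its singularities. Both qualifications in the theorem are needed. In Section \ref{sec:examples} we give a locally free Lie algebroid on $\PBbb^3$ with $\rho=3$ for which $V^\flat$ cannot be replaced by $V$. We also show that the criterion fails, in every dimension, for regular foliations of rank one and of rank two.

In rank one the restriction carries no information. In rank two it detects exactly the product of the Atiyah class with the polarization. Let $\omega\in H^1(X,\Omega_X)$ be the Atiyah class of $H$.

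\begin{theorem}\label{thm:two}
Let $\Fcal\subset T_X$ be a foliation of rank two, $U\subset X$ the locus where $\Fcal$ is locally free, and $\at_\Fcal(P)\in H^1(U,\Fcal^\vee\otimes\ad(P))$ the image of the Atiyah class of $P$. For all sufficiently large $n$ and general $Y\in|H^n|$, the bundle $P|_Y$ admits an $\Fcal_Y$-connection if and only if
$$
\omega\wedge\at_\Fcal(P)=0\quad\text{in}\quad H^2\bigl(U,(\det\Fcal)^{-1}\otimes\ad(P)\bigr).
$$
\end{theorem}

We prove a version of this for all algebroids with $\rho=2$ such that $\phi(V^\flat)$ is reflexive (Theorem \ref{thm:twogeneral}). For the remaining algebroids with $\rho=2$ we do not obtain a replacement criterion in terms of $V_Y$. For these we have only Proposition \ref{prop:first}, which holds for every algebroid but uses the first infinitesimal neighborhood of $Y$.

As in \cite{At} and \cite{BS}, the proofs rest on Serre's vanishing theorem. The new step concerns the scheme along which $Y$ is tangent to $V^\flat$. We show that up to codimension three it is contained in a fixed subscheme of $X$, independent of $n$. This is what allows Serre's theorem to be applied to an ideal sheaf that varies with $Y$.

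\section{Lie algebroids and their restrictions}\label{sec:setup}

\subsection{Basic definitions}

For a coherent sheaf $F$ we write $F(m)=F\otimes H^m$. An open subset of a smooth variety is called \emph{big} if its complement has codimension at least two.

\begin{definition}
A Lie algebroid on $X$ is a reflexive coherent sheaf $V$, equipped with a $\mathbb C$-linear Lie bracket and an $\Ocal_X$-linear, bracket preserving map $\phi:V\to T_X$, such that $[u,fv]=f[u,v]+\phi(u)(f)\,v$. A foliation is a saturated subsheaf of $T_X$ closed under the bracket.
\end{definition}

Let $P$ be a holomorphic principal bundle on $X$, with any complex Lie group as structure group, and put $A:=\ad(P)$. We have the Atiyah sequence \cite{At}
\begin{equation}\label{eqn:atiyah}
0\lra A\lra\At(P)\stackrel{\sigma}{\lra}T_X\lra 0 ,
\end{equation}
which by GAGA is an exact sequence of algebraic vector bundles.

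\begin{definition}
A $V$-connection on $P$ is an $\Ocal_X$-linear map $s:V\to\At(P)$ with $\sigma\circ s=\phi$. Its curvature $R_s\in\Hom(\bigwedge^2V,A)$ is given by $R_s(u,v)=[s(u),s(v)]-s([u,v])$. The connection is flat if $R_s=0$.
\end{definition}

The obstruction to the existence of a $V$-connection is the class in $\Ext^1_X(V,A)$ obtained by pulling back \eqref{eqn:atiyah} along $\phi$. When it vanishes, $\Conn_V(P)$ is a torsor under $\Hom(V,A)$.

Let $Y\in|H^n|$ be smooth, with equation $f$. Its normal bundle is $\Ocal_Y(n)$, and
$$
V_Y=\ker\bigl(df\circ\phi:V|_Y\lra\Ocal_Y(n)\bigr).
$$
The sections of $V$ whose anchor is tangent to $Y$ form a sheaf of Lie algebras containing $I_YV$ as an ideal, and the quotient is $V_Y$. So $V_Y$ inherits a bracket and an anchor. Applied to $\At(P)$, the same construction gives $\At(P|_Y)$. Thus a $V_Y$-connection on $P|_Y$ is an $\Ocal_Y$-linear map $V_Y\to\At(P)|_Y$ lifting $\phi$. A $V$-connection restricts to a $V_Y$-connection, and restriction commutes with taking curvature.

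\subsection{Extension and vanishing}

We use the following facts from \cite[\S 1]{Ha}. On a smooth variety, the dual of a coherent sheaf is reflexive. A reflexive sheaf is locally free outside a closed subset of codimension at least three. A torsion free sheaf is reflexive if and only if its local sections extend across subsets of codimension two.

\begin{lemma}\label{lem:hartogs}
Let $F$ be a coherent sheaf and $B$ a vector bundle on a smooth variety. A homomorphism $F\to B$ defined on a big open subset extends uniquely to the whole variety. In particular, $V$-connections and $V_Y$-connections defined on big open subsets extend uniquely.
\end{lemma}

\begin{proof}
The sheaf of homomorphisms is $F^\vee\otimes B$, which is reflexive. The identity $\sigma\circ s=\phi$ can be checked on a dense open subset, because both sides take values in a vector bundle.
\end{proof}

For the same reason, flatness can be checked on any dense open subset.

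\begin{lemma}\label{lem:serre}
Let $F$ be a coherent sheaf and $B$ a vector bundle on $X$. Then $\Ext^i_X(F,B(-m))=0$ for $i=0,1$ and all sufficiently large $m$.
\end{lemma}

\begin{proof}
By Serre duality this group is dual to $H^{d-i}(X,F\otimes B^\vee\otimes K_X(m))$. Since $d-i\geq 1$, Serre's vanishing theorem applies.
\end{proof}

\subsection{General hypersurfaces}

Let $p:\PBbb\to X$ be the bundle of lines in $\Omega_X$, with tautological subbundle $\Ocal_\PBbb(-1)\subset p^*\Omega_X$. A smooth $Y\in|H^n|$ has a Gauss map
$$
\gamma_Y:Y\lra\PBbb,\qquad y\longmapsto\bigl(y,[df(y)]\bigr),
$$
and $\gamma_Y^*\Ocal_\PBbb(1)=\Ocal_Y(n)$. By Bertini's theorem a general $Y$ is smooth and connected.

\begin{lemma}\label{lem:gauss}
Let $\Sigma\subset\PBbb$ be closed of codimension at least $c$. For every $n\geq1$ and general $Y\in|H^n|$, the subset $\gamma_Y^{-1}(\Sigma)$ is empty or has codimension at least $c$ in $Y$.
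\end{lemma}

\begin{proof}
The sections of $H^n$ generate $1$-jets at every point. Hence for $(x,\ell)\in\PBbb$, the requirements $f(x)=0$ and $df(x)\in\ell$ impose $d$ independent linear conditions on $f$. The corresponding incidence variety in $\Sigma\times H^0(X,H^n)$ therefore has dimension at most $(2d-1-c)+h^0(X,H^n)-d$. Its general fiber over $H^0(X,H^n)$ is empty or has dimension at most $d-1-c$.
\end{proof}

\subsection{The subalgebroid $V^\flat$}

In this subsection $\rho\geq2$. Let $D$ be a prime divisor. By the theorem on elementary divisors, there is an open set $X_D$ meeting $D$ on which we have an equation $z$ of $D$, a frame $e_1,\dots,e_r$ of $V$, and a frame $\partial_1,\dots,\partial_d$ of $T_X$, such that
\begin{equation}\label{eqn:smith}
\phi(e_i)=z^{a_i}\partial_i\quad(i\leq\rho),\qquad\phi(e_i)=0\quad(i>\rho).
\end{equation}
Here $a_i=a_i(D)$, and these integers are all zero for all but finitely many $D$. We may assume that $X_D$ meets no component of $\Delta$ other than $D$. Then $V^\flat$ has the frame
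\begin{equation}\label{eqn:frame}
z^{a_2-a_1}e_1,\ e_2,\ \dots,\ e_r
\end{equation}
over $X_D$. Write $\psi:V^\flat\to T_X(-\Delta)$ for the map induced by $\phi$.

\begin{proposition}\label{prop:flat}
The following hold.
\begin{enumerate}
\item The sheaf $V^\flat$ is a Lie subalgebroid of $V$. It equals $V$ if and only if $a_1(D)=a_2(D)$ for every $D$.
\item The map $\psi$ has rank at least two on a big open subset of $X$.
\item For every $n\geq 1$ and general $Y\in|H^n|$, the natural map $V^\flat_Y\to V_Y$ is an isomorphism on a big open subset of $Y$. Consequently
$$\Conn_{V_Y}(P|_Y)=\Conn_{V^\flat_Y}(P|_Y),$$
and this identification respects flatness.
\end{enumerate}
\end{proposition}

\begin{proof}
The identity $[hu,hv]=h\bigl(h[u,v]+u(h)v-v(h)u\bigr)$ shows that $T_X(-\Delta)$ is closed under the bracket. Hence so is $V^\flat$. It is reflexive, being the kernel of a map from the reflexive sheaf $V\oplus T_X(-\Delta)$ to the torsion free sheaf $T_X$. An inclusion of reflexive sheaves is an equality if it is one in codimension one, so the rest of (1) follows from \eqref{eqn:frame}.

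The first two elements of \eqref{eqn:frame} map to $z^{a_2}\partial_1$ and $z^{a_2}\partial_2$, which are part of a frame of $T_X(-\Delta)$. This proves (2).

For (3), only the points of $Y$ on the support of $\Delta$ need to be considered. For each component $D$ of $\Delta$, let $\Sigma_D$ be the complement in $p^{-1}(D)$ of the dense open subset on which $x\in X_D$ and $\ell$ does not annihilate $\partial_1$. It has codimension at least two in $\PBbb$. Take $Y$ general, so that it is not a component of $\Delta$ and Lemma \ref{lem:gauss} applies to each $\Sigma_D$.

Let $y\in Y\cap D$ with $\gamma_Y(y)\notin\Sigma_D$, and put $f_i=(\partial_if)|_Y$. Then $f_1$ is a unit in $\Ocal_{Y,y}$ and $z$ is not a zero divisor. By \eqref{eqn:smith}, a section $\sum c_ie_i$ of $V|_Y$ lies in $V_Y$ if and only if
$$
c_1=-\sum_{i=2}^\rho c_i\,z^{a_i-a_1}f_i/f_1 .
$$
Thus $c_2,\dots,c_r$ are free coordinates on $V_Y$ near $y$. The same computation in the frame \eqref{eqn:frame} shows that they are free coordinates on $V^\flat_Y$. In these coordinates the natural map is the identity. The last assertion follows from Lemma \ref{lem:hartogs}.
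\end{proof}

\section{Anchors of rank at least three}\label{sec:three}

\subsection{Restriction to the first order neighborhood}

We begin with the part of Atiyah's argument that needs no hypothesis on the anchor. Let $\Conn_{V|_Y}(P)$ be the set of $\Ocal_Y$-linear maps $t:V|_Y\to\At(P)|_Y$ such that $\sigma\circ t=\phi|_Y$.

\begin{proposition}\label{prop:first}
Let $(V,\phi)$ be any Lie algebroid. For all sufficiently large $n$ and every smooth $Y\in|H^n|$, the restriction map $\Conn_V(P)\to\Conn_{V|_Y}(P)$ is a bijection.
\end{proposition}

\begin{proof}
The pushout of \eqref{eqn:atiyah} along $A\to A|_Y$ has middle term $\At(P)|_Y\times_{T_X|_Y}T_X$. Therefore $\Conn_{V|_Y}(P)$ is nonempty if and only if the obstruction class in $\Ext^1_X(V,A)$ maps to zero in $\Ext^1_X(V,A|_Y)$. In that case it is a torsor under $\Hom(V,A|_Y)$.

Apply $\Hom(V,-)$ to the sequence $0\to A(-n)\to A\to A|_Y\to0$. By Lemma \ref{lem:serre}, for large $n$ the map $\Hom(V,A)\to\Hom(V,A|_Y)$ is bijective and the map $\Ext^1_X(V,A)\to\Ext^1_X(V,A|_Y)$ is injective. The proposition follows.
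\end{proof}

\subsection{The tangency ideal}

For the rest of this section assume $\rho\geq3$, so that $d\geq3$. For general $Y\in|H^n|$, put $N:=\Ocal_Y(n)\otimes\Ocal_X(-\Delta)$. The image of $df\circ\psi:V^\flat|_Y\to N$ is $\afrak_Y\otimes N$ for an ideal $\afrak_Y\subset\Ocal_Y$, which we call the \emph{tangency ideal}. Since $Y$ is not a component of $\Delta$, there is an exact sequence
\begin{equation}\label{eqn:tangency}
0\lra V^\flat_Y\lra V^\flat|_Y\lra\afrak_Y\otimes N\lra0 .
\end{equation}

\begin{lemma}\label{lem:fixed}
There is an ideal $\Jcal\subset\Ocal_X$, depending only on $(V,\phi)$, with the following properties.
\begin{enumerate}
\item The support of $\Ocal_X/\Jcal$ has codimension at least two.
\item For every $n\geq1$ and general $Y\in|H^n|$, the inclusion $\Jcal\Ocal_Y\subset\afrak_Y$ holds outside a closed subset of codimension at least three in $Y$.
\end{enumerate}
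\end{lemma}

\begin{proof}
Let $U$ be the locus where $V^\flat$ is locally free. Over $p^{-1}(U)$, consider the composite
$$
p^*V^\flat\lra p^*T_X(-\Delta)\lra\Ocal_\PBbb(1)\otimes p^*\Ocal_X(-\Delta).
$$
Its image is the product of the target with an ideal $\Afrak$, and $\afrak_Y=\gamma_Y^{-1}\Afrak\cdot\Ocal_Y$ on $Y\cap U$.

Let $U_j\subset U$ be the locus where $\psi$ has rank exactly $j$. The part of the zero set of $\Afrak$ lying over $U_j$ has codimension at least $j+\codim U_j$ in $\PBbb$. Now $\codim U_2\geq1$ because $\rho\geq3$, while $U_0$ and $U_1$ have codimension at least two by Proposition \ref{prop:flat}(2). It follows that every component of the zero set of $\Afrak$ has codimension at least three, except for $p^{-1}(Z_1),\dots,p^{-1}(Z_k)$, where $Z_1,\dots,Z_k$ are the components of $U_0$ of codimension two.

Let $I\subset\Ocal_X$ be the ideal of the closure of $\bigcup Z_i$, with $I=\Ocal_X$ if $k=0$. At the generic point of $p^{-1}(Z_i)$, the radical of $\Afrak$ is the maximal ideal. Hence there is an integer $m\geq1$ such that $I^m\Ocal_\PBbb\subset\Afrak$ at each of these generic points. Set $\Jcal:=I^m$.

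The support of $(\Jcal\Ocal_\PBbb+\Afrak)/\Afrak$ lies in the zero set of $\Afrak$ and contains none of the $p^{-1}(Z_i)$. Its union $\Sigma$ with $p^{-1}(X\setminus U)$ is therefore closed of codimension at least three in $\PBbb$. We have $\Jcal\Ocal_Y\subset\afrak_Y$ outside $\gamma_Y^{-1}(\Sigma)$, and Lemma \ref{lem:gauss} gives (2).
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $B$ be a vector bundle on $X$. For all sufficiently large $n$ and general $Y\in|H^n|$,
$$
\Ext^i_Y\bigl(\afrak_Y,B|_Y(-jn)\bigr)=0\qquad\text{for } i=0,1\text{ and all } j\geq1 .
$$
\end{proposition}

\begin{proof}
Put $C:=B^\vee\otimes K_X((j+1)n)$ and $q:=d-1-i$, so that $q\geq d-2\geq1$. Since $K_Y=K_X(n)|_Y$, Serre duality on $Y$ identifies the dual of the group in question with $H^q(Y,\afrak_Y\otimes C)$.

Let $\bfrak:=\Jcal\Ocal_Y$. A general $Y$ contains no associated point of $\Ocal_X/\Jcal$, so there is an exact sequence
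$$
0\lra\Jcal\otimes C(-n)\lra\Jcal\otimes C\lra\bfrak\otimes C\lra0 .
$$
The first two terms are the twists of the fixed sheaf $\Jcal\otimes B^\vee\otimes K_X$ by $H^{jn}$ and $H^{(j+1)n}$. For large $n$ they have no higher cohomology. Therefore $H^q(Y,\bfrak\otimes C)=0$.

The sheaf $(\afrak_Y+\bfrak)/\bfrak$ is supported in dimension at most $d-3<q$. Hence
$$H^q\bigl(Y,(\afrak_Y+\bfrak)\otimes C\bigr)=0.$$
By Lemma \ref{lem:fixed}, the sheaf $(\afrak_Y+\bfrak)/\afrak_Y$ is zero or is supported in dimension at most $d-4<q-1$. Thus $H^q(Y,\afrak_Y\otimes C)$ injects into the group just displayed, and so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:flat}(3) we may replace $V_Y$ by $V^\flat_Y$. The restriction map then factors as
$$
\Conn_{V^\flat}(P)\lra\Conn_{V^\flat|_Y}(P)\lra\Conn_{V^\flat_Y}(P|_Y).
$$
The first arrow is a bijection by Proposition \ref{prop:first}.

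Proposition \ref{prop:vanishing}, with $B=A(\Delta)$ and $j=1$, gives $\Ext^i_Y(\afrak_Y\otimes N,A|_Y)=0$ for $i=0,1$. From \eqref{eqn:tangency} we conclude that
$$
\Hom(V^\flat|_Y,A|_Y)\xrightarrow{\ \sim\ }\Hom(V^\flat_Y,A|_Y),\qquad
\Ext^1_Y(V^\flat|_Y,A|_Y)\hookrightarrow\Ext^1_Y(V^\flat_Y,A|_Y).
$$
The second of these maps relates the two obstruction classes obtained by pulling back the restriction of \eqref{eqn:atiyah} to $Y$. Hence $\Conn_{V^\flat|_Y}(P)$ and $\Conn_{V^\flat_Y}(P|_Y)$ are both empty or both nonempty. In the latter case they are torsors under groups identified by the first map. This proves that restriction is bijective.

It remains to show that a $V^\flat$-connection $s$ with flat restriction is flat. By Lemma \ref{lem:fixed}, the open set $Y^\circ\subset Y$ on which $V^\flat$ is locally free and $\afrak_Y=\Ocal_Y$ is big. Over $Y^\circ$, the sequence \eqref{eqn:tangency} yields
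$$
0\lra{\textstyle\bigwedge^2}V^\flat_Y\lra{\textstyle\bigwedge^2}V^\flat|_Y\lra V^\flat_Y\otimes N\lra0 .
$$
The curvature $R_s$ vanishes on the first term. By Lemma \ref{lem:hartogs} it defines an element of the middle group in the exact sequence
$$
\Hom(V^\flat|_Y,A\otimes N^{-1})\lra\Hom(V^\flat_Y,A\otimes N^{-1})\lra\Ext^1_Y(\afrak_Y,A\otimes N^{-2}).
$$
The group on the right vanishes by Proposition \ref{prop:vanishing}, with $B=A(2\Delta)$ and $j=2$. The group on the left lies in an exact sequence between $\Hom(V^\flat,A(\Delta)(-n))$ and $\Ext^1_X(V^\flat,A(\Delta)(-2n))$, so it vanishes by Lemma \ref{lem:serre}. Therefore $R_s|_Y=0$. This means that $R_s$ lies in $\Hom(\bigwedge^2V^\flat,A(-n))$, which is zero for large $n$ by the same lemma. None of the bounds on $n$ depends on $s$, and the proof is complete. \qed

\subsection{Consequences}

\begin{corollary}\label{cor:cases}
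Let $V$ be one of the following:
\begin{enumerate}
\item a Lie algebroid with $\rho\geq3$ whose anchor has rank at least two on a big open subset;
\item a foliation of rank at least three;
\item the sheaf $T_X(-\log D)$, where $d\geq3$ and $D$ is any reduced divisor;
\item the cotangent algebroid of a Poisson structure of generic rank at least four.
\end{enumerate}
Then for all sufficiently large $n$ and general $Y\in|H^n|$, the bundle $P$ admits a $V$-connection (respectively, a flat $V$-connection) if and only if $P|_Y$ admits a $V_Y$-connection (respectively, a flat $V_Y$-connection).
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:flat}(1), it suffices to check that $a_1=a_2$ along every prime divisor. In case (1) both are zero. A saturated subsheaf of $T_X$ is a subbundle on a big open subset, and the anchor of $T_X(-\log D)$ has rank $d-1$ along the smooth part of $D$. So (2) and (3) are special cases of (1). In case (4) the anchor is skew-symmetric, and the elementary divisors of an alternating matrix over a discrete valuation ring occur in equal pairs.
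\end{proof}

\section{Anchors of rank at most two}\label{sec:two}

\subsection{Rank at most one}

\begin{lemma}\label{lem:one}
If $\rho\leq1$, then for every $n\geq 1$ and general $Y\in|H^n|$, every principal bundle on $Y$ admits a flat $V_Y$-connection.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gauss}, the image of $\phi$ meets $T_Y$ trivially at a general point of $Y$. Hence the anchor of $V_Y$ vanishes, and the zero map is a flat connection.
\end{proof}

\subsection{Rank two}

Suppose that $\rho=2$ and that $W:=\phi(V^\flat)$ is reflexive. This holds if $\phi$ is injective, and also if $V$ is locally free and $\phi$ has constant rank. Let $\Fcal$ be the saturation of $\phi(V)$ in $T_X$. By \eqref{eqn:smith} and \eqref{eqn:frame}, we have $W=\Fcal(-\Delta)$.

Let $K:=\ker\phi$, and let $U$ be the open set on which $V^\flat$ and $W$ are locally free. Its complement has codimension at least three. Over $U$, the sequence $0\to K\to V^\flat\to W\to0$ is locally split. Hence for each $\theta\in\Hom(K,A)$, the local $V^\flat$-connections $s$ on $U$ with $s|_K=\theta$ form a torsor under $W^\vee\otimes A$. Denote its class by
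$$
\at_\theta(P)\in H^1(U,W^\vee\otimes A).
$$
Put $M:=(\det\Fcal)^{-1}(\Delta)$, a line bundle on $X$. Restriction of forms to $\Fcal$, followed by the exterior product, gives a pairing $\Omega_X\otimes W^\vee\to M$ over $U$.

\begin{theorem}\label{thm:twogeneral}
For all sufficiently large $n$ and general $Y\in|H^n|$, the bundle $P|_Y$ admits a $V_Y$-connection if and only if there is a $\theta\in\Hom(K,A)$ such that
$$
\omega\wedge\at_\theta(P)=0\quad\text{in}\quad H^2(U,M\otimes A).
$$
\end{theorem}

For a foliation we have $\Delta=0$ and $K=0$, so this contains Theorem \ref{thm:two}.

\begin{proof}
The open set $Y^\circ:=Y\cap U$ is big in $Y$. By Lemma \ref{lem:hartogs} and Proposition \ref{prop:flat}(3), it suffices to study $V^\flat_Y$-connections over $Y^\circ$. There we have an exact sequence
$$
0\lra K|_Y\lra V^\flat_Y\lra W_Y\lra0,
$$
where $W_Y\subset W|_Y$ is the kernel of $df$.

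The sheaf $\Fcal$ is a subbundle of $T_X$ on a big open set. So by Lemma \ref{lem:gauss}, the section $df|_\Fcal$ of the rank two bundle $\Fcal^\vee(n)|_{Y^\circ}$ vanishes only in codimension at least two. Its Koszul complex identifies $W_Y$ with the line bundle $M^{-1}(-n)|_{Y^\circ}$. Under this identification, the restriction map $W^\vee|_Y\to W_Y^\vee$ becomes $\alpha\mapsto df\wedge\alpha$.

By Lemmas \ref{lem:hartogs} and \ref{lem:serre}, for large $n$ every homomorphism $K|_{Y^\circ}\to A|_{Y^\circ}$ comes from a unique $\theta\in\Hom(K,A)$. Fix $\theta$. The local $V^\flat_Y$-connections that agree with $\theta$ on $K|_Y$ form a torsor under $W_Y^\vee\otimes A$. This torsor is induced by restriction from the one on $U$, so its class is
$$
df\wedge\at_\theta(P)\in H^1\bigl(Y^\circ,M\otimes A(n)\bigr).
$$
We must decide when this class is zero.

Multiplication by $f$ gives an exact sequence
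$$
H^1\bigl(U,M\otimes A(n)\bigr)\lra H^1\bigl(Y^\circ,M\otimes A(n)\bigr)\stackrel{\delta}{\lra}H^2(U,M\otimes A).
$$
Since $M\otimes A$ is locally free and $X\setminus U$ has codimension at least three, the first group equals $H^1(X,M\otimes A(n))$; see \cite[Theorem 3.8]{Gr}. It vanishes for large $n$, and then $\delta$ is injective.

Let $f_i=g_{ij}f_j$ be local equations of $Y$, so that the $g_{ij}$ are transition functions for $H^n$. We have $df_i-g_{ij}\,df_j=f_i\,d\log g_{ij}$. Thus for the sequence
$$
0\lra\Omega_X\stackrel{f}{\lra}\Omega_X(n)\lra\Omega_X(n)|_Y\lra0,
$$
the coboundary of $df\in H^0(Y,\Omega_X(n)|_Y)$ is $\pm n\omega$. Coboundary maps commute with cup products, and therefore
$$
\delta\bigl(df\wedge\at_\theta(P)\bigr)=\pm n\,\omega\wedge\at_\theta(P).
$$
Since $\delta$ is injective, the theorem follows.
\end{proof}

\section{Examples}\label{sec:examples}

In this section a vector bundle is identified with its frame bundle.

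\subsection{Foliations of rank one and two}

\begin{proposition}
In every dimension $d\geq2$, and for $\rho=1,2$, there are a polarized variety $(X,H)$, a regular foliation $\Fcal$ of rank $\rho$, and a line bundle $L$ with the following properties. The bundle $L$ has no $\Fcal$-connection, but $L|_Y$ has an $\Fcal_Y$-connection for all large $n$ and general $Y\in|H^n|$.
\end{proposition}

\begin{proof}
Let $X=\PBbb^1\times\PBbb^1\times\PBbb^{d-2}$, with $H=\Ocal(1,1,1)$ and $L=\Ocal(1,-1,0)$. Let $\Fcal$ be the foliation tangent to the first $\rho$ factors. An $\Fcal$-connection on $L$ would induce a holomorphic connection on $\Ocal_{\PBbb^1}(1)$, so there is none.

For $\rho=1$, apply Lemma \ref{lem:one}. For $\rho=2$, let $a,b\in H^1(X,\Fcal^\vee)$ be the images of the Atiyah classes of $\Ocal(1,0,0)$ and $\Ocal(0,1,0)$. Then $a\wedge a=b\wedge b=0$ and $a\wedge b=b\wedge a$. Hence $\omega\wedge\at_\Fcal(L)=(a+b)\wedge(a-b)=0$, and Theorem \ref{thm:two} applies.
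\end{proof}

\subsection{An anchor that degenerates along a divisor}

\begin{proposition}
On $X=\PBbb^3$ there are a locally free Lie algebroid $V$ with $\rho=3$ and a vector bundle $E$ of rank two with the following properties. The bundle $E$ has no $V$-connection, but $E|_Y$ has a $V_Y$-connection for a general surface $Y$ of any degree.
\end{proposition}

\begin{proof}
A nondegenerate element $\beta\in\bigwedge^2H^0(\Ocal_X(1))=H^0(\Omega_X(2))$ defines a null correlation bundle $E_\beta$ by the exact sequence
$$
0\lra\Ocal_X(-1)\stackrel{\beta}{\lra}\Omega_X(1)\lra E_\beta\lra0 .
$$
It is classical that $E_\beta$ determines $\beta$ up to a scalar. Indeed, $\Ext^1(\Omega_X(1),\Ocal_X(-1))=H^1(T_X(-2))=0$, so an isomorphism $E_\beta\simeq E_{\beta'}$ lifts to a nonzero endomorphism of the simple bundle $\Omega_X(1)$.

Take $E=E_\beta$ with $\beta=x_0\wedge x_2+x_1\wedge x_3$. Let $D=\{x_3=0\}$ and $v=x_0\,\partial/\partial x_1$. The vector field $v$ is tangent to $D$ and is not identically zero on it. Choose $m\geq1$ such that $H^1(X,\End(E)\otimes\Omega_X(mD))=0$. Inside the Atiyah algebra $T_X\oplus\Ocal_X$ of the trivial line bundle, consider
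$$
V:=\bigl\{(hv+u,\,h)\ \big|\ h\in\Ocal_X,\ u\in T_X(-mD)\bigr\}\simeq\Ocal_X\oplus T_X(-mD).
$$
Since $[v,T_X(-mD)]\subset T_X(-mD)$, this is a Lie subalgebroid. Its anchor is surjective away from $D$, and along $D$ we have $(a_1,a_2,a_3)=(0,m,m)$. Thus $\Delta=mD$.

By the choice of $m$, the bundle $E$ has a $T_X(-mD)$-connection. Composing with $\psi$ gives a $V^\flat$-connection. By Proposition \ref{prop:flat}(3), the restriction $E|_Y$ has a $V_Y$-connection for general $Y$.

On the other hand, a $V$-connection would send the section $(v,1)$ to an invariant lift of $v$ to the frame bundle of $E$. As $X$ is compact, this lift is complete. Its flow gives $g^*E\simeq E$ for $g=\exp(v)$. But $g^*\beta=\beta+x_0\wedge x_3$ is not proportional to $\beta$. Hence $E$ has no $V$-connection.
\end{proof}

\end{document}
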